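\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}

\title{Linear and one-sided maximal regularity for elliptic equations with superlinear gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local $W^{2,q}$ estimates, linear in the right-hand side $f$, for uniformly elliptic equations with VMO coefficients and a gradient term of growth $\gamma>1$. The exponent $q_0=N\frac{\gamma-1}{\gamma}$ of Lions' conjecture turns out to constrain only the negative part of $f$: if $f^-\in L^{q_0}$, then maximal $L^q$-regularity holds for $1<q<q_0$ exactly when $q>(N-1)\frac{\gamma-1}{\gamma^2}$. At $q=q_0$ we obtain a weak type estimate and, for the model superquadratic equation, the optimal threshold on $f^-$ for the strong one. The proofs combine a blow-up estimate of the sharp maximal function with a new lower bound for supersolutions.
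\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35B65, 35J60, 35R05, 42B37}

\section{Introduction}

This paper deals with a priori estimates for strong solutions of
\begin{equation}\label{eq:main}
-\tr\left(A(x)D^2u\right)+H(x,Du)=f(x)\qquad\text{in }\Omega\subset\R^N,\quad N\ge2,
\end{equation}
whose prototype is the viscous Hamilton--Jacobi equation
\begin{equation}\label{eq:model}
-\Delta u+|Du|^\gamma=f,\qquad\gamma>1.
\end{equation}
Maximal $L^q$-regularity means that a bound on $f$ in $L^q$ gives separate bounds on $D^2u$ and $|Du|^\gamma$ in $L^q$. P.-L. Lions conjectured that this happens when $q>1$ and
\[
q>q_0:=\frac N{\gamma'}=N\frac{\gamma-1}\gamma .
\]

Cirant and Goffi \cite{CG} proved the conjecture for periodic solutions of \eqref{eq:model} with $q>2$. For $\gamma>2$, Cirant and Verzini \cite{CV} obtained local H\"older and $W^{2,q}$ estimates for every $q>q_0$, when the coefficients are continuous and $\divv A\in L^N$. They used a blow-up argument which starts from the H\"older bound of \cite{DP}. The subquadratic case is studied in \cite{G1,CKWZ}. At $q=q_0$ maximal regularity fails in general, but it holds if $|f|^{q_0}$ ranges in an equi-integrable family. This was shown in various settings in \cite{G1,CGL}, and by Kong \cite{Ko} for periodic solutions of \eqref{eq:model} with any $\gamma>2$; see \cite{KZ} for the parabolic problem.

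Our first goal is to find how the estimates depend on $f$. Apart from gradient bounds for $q\ge N$ and the case $N=\gamma=q=2$, the known constants are implicit functions of $\|f\|_q$, and a quantitative estimate is listed as an open problem in \cite{G2}. We show that the dependence is linear.

Our second goal is to go below $q_0$. The known obstruction there is a narrow well in which $f$ is very negative, whereas in many applications, such as defocusing mean field games, $f$ is bounded from below. We therefore measure $f^+$ and $f^-$ in different Lebesgue spaces, and we determine all the pairs of exponents for which local maximal regularity holds. The answer involves a second critical exponent,
\[
q_1:=\frac{N-1}{\gamma\gamma'}=(N-1)\frac{\gamma-1}{\gamma^2}<q_0 .
\]

We now list the assumptions. Since the results are local, we take the coefficients to be defined on $\R^N$. The matrix $A$ is symmetric and
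\begin{equation}\tag{Ass$_A$}\label{assA}
A\in \mathrm{VMO}(\R^N),\qquad \lambda I\le A\le\Lambda I,\quad\lambda>0 .
\end{equation}
The function $H$ is Carath\'eodory and, for some $\gamma>1$ and $0\le\gamma_1<\gamma$,
\begin{equation}\tag{Ass$_H$}\label{assH}
\begin{split}
&H(x,\xi)=h(x)|\xi|^\gamma+H_0(x,\xi),\qquad |H_0(x,\xi)|\le C_1|\xi|^{\gamma_1}+C_2,\\
&h\in \mathrm{VMO}(\R^N),\qquad 0<h_{\min}\le h\le h_{\max}.
\end{split}
\end{equation}
By the \emph{data} we mean $N$, the constants above, and a bound for the VMO moduli of $A$ and $h$. After an extension, the coefficients considered in \cite{CV} are of this kind.

\begin{remark}\label{rem:scaling}
Let $\alpha_0=\frac{\gamma-2}{\gamma-1}$ and $r\le1$. If $u$ solves \eqref{eq:main}, then $r^{-\alpha_0}u(x_0+r\,\cdot)$ solves an equation with the same data and right-hand side $r^{\gamma'}f(x_0+r\,\cdot)$. This scaling preserves the $L^{q_0}$ norm of the right-hand side. For \eqref{eq:model} every $r>0$ is allowed.
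\end{remark}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<q\le\bar q<\infty$ satisfy
\begin{equation}\label{eq:range}
q>q_1,\qquad \bar q\ge q_0,\qquad (q,\bar q)\ne(q_0,q_0).
\end{equation}
There exists $C$, depending only on $q,\bar q$ and the data, such that if $u\in W^{2,\bar q}_\loc(\Omega)$ solves \eqref{eq:main}, $B_{2r}\Subset\Omega$ and $r\le1$, then
\begin{equation}\label{eq:est}
\|D^2u\|_{q;B_r}+\big\||Du|^\gamma\big\|_{q;B_r}\le C\left(\|f^+\|_{q;B_{2r}}+r^{\frac Nq-\frac N{\bar q}}\|f^-\|_{\bar q;B_{2r}}+r^{\frac Nq-\gamma'}\right).
\end{equation}
\end{theorem}

The choice $\bar q=q>q_0$ gives \cite[Thm.~1.2]{CV} with a linear bound, for every $\gamma>1$, and with no condition on $\divv A$. For \eqref{eq:model} in $\R^N$ we can let $r\to\infty$ and get
\[
\|D^2u\|_{q;\R^N}+\big\||Du|^\gamma\big\|_{q;\R^N}\le C\|f\|_{q;\R^N},\qquad q>\max\{1,q_0\},
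\]
without any growth assumption on $u$. The choice $q<q_0=\bar q$ goes below Lions' exponent, and requires no smallness of $f^-$. Since $\gamma\gamma'\ge4$, in dimension $N\le5$ \emph{every} $q>1$ is admissible when $f$ is bounded from below.

The H\"older estimate \cite[Thm.~1.1]{CV} improves in the same way.

\begin{corollary}\label{cor:holder}
Let $\gamma>2$, $q_0<q<N$, $\alpha=2-\frac Nq$, and let $\Omega$ be a bounded Lipschitz domain. There exists $C$, depending only on $q$, $\Omega$ and the data, such that every solution $u\in W^{2,q}_\loc(\Omega)$ of \eqref{eq:main} satisfies
\[
\sup_{x\ne\bar x}\ \min\{\dist(x,\partial\Omega),\dist(\bar x,\partial\Omega)\}^{\alpha-\alpha_0}\frac{|u(x)-u(\bar x)|}{|x-\bar x|^\alpha}\le C\left(1+\|f\|_{q;\Omega}\right).
\]
\end{corollary}

The range \eqref{eq:range} is exact, even if one gives up linearity.

\begin{theorem}\label{thm:sharp}
Let $1<q\le\bar q<\infty$ violate \eqref{eq:range}. Then there are solutions $u_n\in W^{2,\infty}(B_2)$ of \eqref{eq:model}, with right-hand sides $f_n$, such that
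\[
\sup_n\left(\|f_n^+\|_{q;B_2}+\|f_n^-\|_{\bar q;B_2}\right)<\infty,\qquad\big\||Du_n|^\gamma\big\|_{q;B_1}\to\infty .
\]
If $q\le q_1$, one can take $f_n\ge0$.
\end{theorem}

The case $q=\bar q=q_0$ of Theorem \ref{thm:sharp} is known \cite{CG,Ko}. Our last result describes what remains true there. Let $S$ be the supremum of the numbers $\sigma\ge0$ with the following property: for every $0\le g\in C_c(\R^N)$ with $\|g\|_{q_0}\le\sigma$, the inequality
\begin{equation}\label{eq:sub}
-\Delta W+|DW|^\gamma\le-g\qquad\text{in }\R^N
\end{equation}
has a distributional solution $W\in W^{1,\gamma}_\loc(\R^N)$.

\begin{theorem}\label{thm:end}
Let $q_0>1$, let $u\in W^{2,q_0}_\loc(\Omega)$ solve \eqref{eq:main}, and let $B_{2r}\Subset\Omega$, $r\le1$.
\begin{enumerate}
\item[(i)] For a constant $C$ depending only on the data,
\[
\|D^2u\|_{q_0,\infty;B_r}+\big\||Du|^\gamma\big\|_{q_0,\infty;B_r}\le C\left(\|f\|_{q_0;B_{2r}}+1\right).
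\]
\item[(ii)] There are $\eps_0,C>0$, depending only on the data, such that \eqref{eq:est} holds with $q=\bar q=q_0$ whenever $\|f^-\|_{q_0;B_{2r}}<\eps_0$.
\item[(iii)] For \eqref{eq:model} with $\gamma>2$ we have $0<S<\infty$. Statement (ii) is true for every $\eps_0<S$, with $C$ depending on $\eps_0$, and false for every $\eps_0>S$.
\end{enumerate}
\end{theorem}

Taking $r$ small in (ii) one recovers the endpoint theorem of \cite{Ko}. Thus equi-integrability is not needed: $f^+$ may concentrate freely, and $f^-$ may concentrate below a fixed level.

As in \cite{CV}, the proof of Theorem \ref{thm:main} rests on blow-up and a Liouville theorem. The quantity we blow up, however, is the mean oscillation of $|Du|^\gamma$. This gives a pointwise bound on its sharp maximal function, in the spirit of \cite{Iw,Kr}, and hence a linear estimate. Below $q_0$ the limit equation has singular solutions, such as $c|x|^{\alpha_0}$, which must be ruled out. We do this through a lower bound for supersolutions, Lemma \ref{lem:lower}, and this is where $q_1$ appears. Its proof adapts Domar's iteration for subharmonic functions \cite{Do}, using sliding paraboloids \cite{Sa} and the Sobolev inequality on spheres (a device used, e.g., in \cite{BeS}). For $q\le q_1$ the lower bound fails along thin channels, and our counterexample is a periodic array of such channels, reminiscent of \cite{CM}.

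We do not decide the borderline case $\eps_0=S$ in Theorem \ref{thm:end}, nor do we compute $S$. Estimates up to the boundary and parabolic equations are not considered.

\bigskip
\textbf{Notations.}
\begin{itemize}
\item $\|v\|_{s;D}$ and $\|v\|_{s,\infty;D}$ are the norms in $L^s(D)$ and weak $L^s(D)$; \quad $v_D=\fint_Dv$; \quad $v^\pm=\max\{\pm v,0\}$.
\item $\gamma'=\frac\gamma{\gamma-1}$; \quad $\theta=\frac1{\gamma-1}=\gamma'-1=1-\alpha_0$; \quad $s^*=\frac{Ns}{N-s}$, so that $q_0^*=\gamma q_0$.
\item $\Lc u=-\tr(AD^2u)$; the operators $\Lc_n,\Lc_0$ correspond to matrices $A_n,A_0$.
\item $M_sv(x)=\sup_{B\ni x}(\fint_B|v|^s)^{1/s}$, where $B$ ranges over balls and $v$ is extended by zero.
\item $c,C$ are positive constants which may change from line to line.
\end{itemize}

\section{Preliminaries}

We begin with the linear theory.

\begin{lemma}[\cite{CFL}]\label{lem:CZ}
Assume \eqref{assA} and let $1<s<\infty$. For every $g\in L^s(B_1)$ there is a unique $w\in W^{2,s}\cap W^{1,s}_0(B_1)$ with $\Lc w=g$. Moreover $\|w\|_{W^{2,s}}\le C\|g\|_s$, with $C$ depending only on $s$ and the data.
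\end{lemma}

Using a cut-off function and Poincar\'e's inequality, we deduce that
\begin{equation}\label{eq:CZloc}
\|D^2u\|_{s;B_1}\le C\left(\|\Lc u\|_{s;B_{3/2}}+\|Du\|_{s;B_{3/2}}\right),\qquad u\in W^{2,s}(B_{3/2}).
\end{equation}
By interpolation, the same holds for the weak $L^s$ norms.

\begin{remark}\label{rem:boot}
If $\max\{1,q_0\}<s<N$ and $w\in W^{2,s}$, then $|Dw|^\gamma\in L^{s^*/\gamma}$, and $\frac1s-\frac\gamma{s^*}=(\gamma-1)(\frac1{q_0}-\frac1s)>0$. Hence a $W^{2,s}$ solution of $\Lc w+K|Dw|^\gamma=g\in L^\infty$ belongs to $W^{2,t}$ for every finite $t$, by finitely many applications of Lemma \ref{lem:CZ}. This holds both locally and for the Dirichlet problem. If $A$ and $g$ are constant, then $w\in C^2$.
\end{remark}

Next we recall the Fefferman--Stein inequality. For a cube $Q$ and $0\le F\in L^1(Q)$, let $M_QF(x)$ and $F_Q^\#(x)$ be the suprema of $F_{Q'}$ and of $\fint_{Q'}|F-F_{Q'}|$, respectively, over the dyadic subcubes $Q'\ni x$ of $Q$.

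\begin{lemma}[\cite{FS}]\label{lem:FS}
For $t\ge F_Q$ and $\eta>0$ we have $|\{M_QF>2t,\ F^\#_Q\le\eta t\}|\le2^N\eta\,|\{M_QF>t\}|$.
\end{lemma}

The Liouville theorem goes back to \cite{Li}. We need it for viscosity solutions.

\begin{lemma}\label{lem:liou}
Let $A_0$ be a constant positive definite matrix and $h_0>0$. Every continuous viscosity solution in $\R^N$ of
\begin{equation}\label{eq:hom}
\Lc_0v+h_0|Dv|^\gamma=0
\end{equation}
is constant.
\end{lemma}
\begin{proof}
By \cite[Thm.~3.1]{AT}, continuous viscosity solutions of \eqref{eq:hom} in $B_2$ are Lipschitz in $B_1$, with a constant which does not depend on the solution. Applied to $R^{-\alpha_0}v(R\,\cdot)$, this gives $|Dv|\le CR^{-\theta}$ in $B_R$. Let $R\to\infty$.
\end{proof}

If $\Lc_0W+h_0|DW|^\gamma\le-g$ in the sense of distributions, then testing with $|\phi|^{\gamma'}$, $\phi\in C^1_c$, and using Young's inequality we get
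\begin{equation}\label{eq:test}
\int\Big(g+\frac{h_0}2|DW|^\gamma\Big)|\phi|^{\gamma'}\le C\int|D\phi|^{\gamma'}.
\end{equation}
For $g=0$ this gives $\int_{B_r}|DW|^\gamma\le Cr^{N-\gamma'}$. Hence, if $\gamma>2$, $W$ is continuous by Morrey's theorem, as in \cite{DP}. Also, by Jensen's inequality, mollifications of $W$ satisfy the same differential inequality with $g$ mollified.

The following small data result is of a well-known type, cf.\ \cite{HMV}.

\begin{lemma}\label{lem:small}
Let $q_0>1$, $s_0=\frac{1+q_0}2$ and $K>0$. There is $\eps(K)>0$, depending also on the data, with the following property. If $g\in L^\infty(B_1)$ and $\|g\|_{q_0}\le\eps(K)$, then there is $w\in W^{2,N+1}(B_1)$ with
\[
\Lc w+K|Dw|^\gamma=-g,\qquad\|w\|_{W^{2,s}}\le C\|g\|_s\quad\text{for }s=s_0,\,q_0 .
\]
\end{lemma}
\begin{proof}
For $1<s<N$, the H\"older and Sobolev inequalities give
\[
\big\||Dw|^{\gamma-1}|D\tilde w|\big\|_s\le\|Dw\|_{\gamma q_0}^{\gamma-1}\|D\tilde w\|_{s^*}\le C\|w\|_{W^{2,q_0}}^{\gamma-1}\|\tilde w\|_{W^{2,s}} .
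\]
So, if $\eps(K)$ is small, $w\mapsto-\Lc^{-1}(g+K|Dw|^\gamma)$ is a contraction of a ball of radius $C\|g\|_{q_0}$ in $W^{2,q_0}\cap W_0^{1,q_0}$. Moreover the iterates starting from $0$ satisfy $\|w_{j+1}\|_{W^{2,s}}\le C\|g\|_s+\frac12\|w_j\|_{W^{2,s}}$ for $s=s_0$ and $s=\frac{q_0+N}2$. We conclude by Remark \ref{rem:boot}.
\end{proof}

We use the Aleksandrov--Bakelman--Pucci argument in the following form.

\begin{lemma}\label{lem:ABP}
Let $z\in W^{2,N+1}(B_r(x_0))$ and $\eta,\beta>0$. Assume that $z\ge z(x_0)+\eta$ on $\partial B_r(x_0)$, and that $\Lc z\ge-\beta$ a.e.\ in $\{|Dz|\le\eta/r\}$. Then
\[
\big|\{x\in B_r(x_0):\ z\le z(x_0)+\eta,\ |Dz|\le\eta/r,\ D^2z\ge0\}\big|\ge c(N,\lambda)\Big(\frac\eta{r\beta}\Big)^N .
\]
\end{lemma}
\begin{proof}
For $|\xi|<\eta/r$, the function $z-\xi\cdot(x-x_0)$ attains its minimum at an interior point, where $Dz=\xi$ and $z\le z(x_0)+\eta$. Let $\Gamma$ be the set of all these points. Almost everywhere in $\Gamma$ we have $D^2z\ge0$, and thus $\det D^2z\le(\beta/N\lambda)^N$. Since $Dz\in W^{1,N+1}$, the area formula applies \cite{MM}, and $|B_{\eta/r}|\le\int_\Gamma\det D^2z$.
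\end{proof}

Finally, we record the radial solutions. For an integer $k>\gamma'$ and $b\in\R$ let
\begin{equation}\label{eq:P}
P_b(r)=\Big(\frac r{k-\gamma'}+b\,r^{\beta}\Big)^{-\theta},\qquad\beta=(\gamma-1)(k-1)=1+(\gamma-1)(k-\gamma').
\end{equation}
Where the bracket is positive, $P_b'+\frac{k-1}rP_b=P_b^\gamma$. Hence the primitives of $P_b$ are radial solutions of $-\Delta y+|Dy|^\gamma=0$ in dimension $k$, away from the origin.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:holder}}

We start with the lower bound for supersolutions. Note that $(N-1)/\gamma'=\gamma q_1$.

\begin{lemma}\label{lem:lower}
Let $p\ge1$, $p>(N-1)/\gamma'$ and $K>0$. There is $\delta>0$, depending only on $p,K,N,\gamma,\lambda,\Lambda$, with the following property. If $z\in W^{2,N+1}(B_1)$ and
\[
\Lc z+K|Dz|^\gamma\ge0,\qquad z\ge-\psi\quad\text{a.e.\ in }B_1,\qquad\|\psi\|_{W^{1,p}(B_1)}\le\delta,
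\]
then $z\ge-1$ in $B_{1/2}$.
\end{lemma}
\begin{proof}
Lowering $p$, we may assume that $p<N-1$ if $N\ge3$, and $p=1$ if $N=2$. The condition on $p$ is equivalent to $(\gamma-1)(N-1-p)<p$, so we can fix $\sigma$ with
\begin{equation}\label{eq:sigma}
\sigma>\gamma-1,\qquad\sigma(N-1-p)<p .
\end{equation}
Since $Dz$ is bounded, the minimum principle \cite[Thm.~9.1]{GT} applies to $z$. Thus $m(t):=-\min_{\partial B_t}z=-\min_{\overline{B_t}}z$ is nondecreasing.

\emph{Step 1.} Let $\frac12\le t\le\frac34$, $0<r\le\frac14$, $m(t)\ge d>0$ and $\eta=\min\{r^{\alpha_0},d/2\}$. We claim that either
\begin{equation}\label{eq:altA}
m(t+r)>m(t)+\eta,
\end{equation}
or
\begin{equation}\label{eq:altB}
\int_{B_{t+r}\setminus B_{t-r}}\left(|\psi|^p+|D\psi|^p\right)\ge c\,d^pr^{N-p}.
\end{equation}
Suppose that \eqref{eq:altA} fails, and take $x_0\in\partial B_t$ with $z(x_0)=-m(t)$. Then $z\ge z(x_0)-\eta$ in $\overline{B_r(x_0)}$. The function $\tilde z=z+2\eta|x-x_0|^2/r^2$ is at least $\tilde z(x_0)+\eta$ on $\partial B_r(x_0)$. Where $|D\tilde z|\le\eta/r$ we have $|Dz|\le5\eta/r$, and therefore
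\[
\Lc\tilde z\ge-K(5\eta/r)^\gamma-4N\Lambda\eta/r^2\ge-C\eta/r^2,
\]
because $\eta\le r^{\alpha_0}$. By Lemma \ref{lem:ABP}, the set $E=\{z\le-d/2\}\cap B_r(x_0)$ has measure at least $cr^N$.

Let $e(\tau)$ be the surface measure of $E\cap\partial B_\tau$, so that $e(\tau)\le Cr^{N-1}$. We have $\psi\ge d/2$ on $E$. Hence, for a.e.\ $\tau\in(t-r,t+r)$ with $e(\tau)>0$, the Sobolev inequality on $\partial B_\tau$ gives
\[
\int_{\partial B_\tau}\left(|\psi|^p+|D\psi|^p\right)\ge c\,d^pe(\tau)^{1-\frac p{N-1}}\ge c\,d^pr^{-p}e(\tau).
\]
Integrating in $\tau$ we obtain \eqref{eq:altB}.

\emph{Step 2.} Assume by contradiction that $m(1/2)>1$. Let $d_j=2^j$, $r_j=2^{-\sigma j}r_0$ and
\[
\ell_j=3r_j+d_jr_j^{\theta}+C_*\delta^pd_j^{-p}r_j^{p+1-N},
\]
where $C_*$ is the constant appearing below. By \eqref{eq:sigma} the three series converge. Choosing first $r_0$ and then $\delta$ small, we have $\sum_j\ell_j\le\frac14$. We construct radii $t_0=\frac12$, $t_{j+1}\le t_j+\ell_j$, such that $m(t_j)\ge d_j$.

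Given $t_j$, consider the radii $t=t_j+ir_j$, $i=0,1,\dots$, for which $t\le\frac34$ and $m(t)<2d_j$. Let $I$ be their number, and apply Step 1 to each of them with $d=d_j$ and $r=r_j$. Alternative \eqref{eq:altA} occurs at most $1+d_j/\eta\le3+d_jr_j^{-\alpha_0}$ times. Alternative \eqref{eq:altB} occurs at most $C_*\delta^pd_j^{-p}r_j^{p-N}$ times, since each point lies in at most two of the annuli. Thus $Ir_j\le\ell_j$. Then $t_{j+1}:=t_j+Ir_j\le\frac34$, and so $m(t_{j+1})\ge2d_j$ by the definition of $I$.

It follows that $m(3/4)=\infty$, which is impossible because $z$ is continuous.
\end{proof}

Since $K$ is arbitrary, by rescaling we can replace $B_1$ by any ball and $-1$ by any negative number. We now use the lemma to show that singular solutions of \eqref{eq:hom} do not arise as limits.

\begin{proposition}\label{prop:stab}
Let $\gamma\le p<\gamma q_0$, $p>(N-1)/\gamma'$, $K>0$, and let $B$ be a ball of radius at most $1$. Let $A_n$ satisfy \eqref{assA} with the same data and converge in measure in $B$ to a constant matrix $A_0$. Let $v\in W^{1,p}(B)$ solve \eqref{eq:hom} in the sense of distributions. Assume that there are $u_n\in C^\infty(\overline B)$ such that:
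\begin{enumerate}
\item[(a)] $|u_n-v|\le\psi_n$, where $\psi_n\to0$ in $W^{1,p}(B)$;
\item[(b)] $Du_n\to Dv$ and $\Lc_nu_n+h_0|Du_n|^\gamma\to0$ in measure;
\item[(c)] $\Lc_nu_n+K|Du_n|^\gamma\ge-g_n$, where $g_n\in L^\infty(B)$, $\|g_n\|_1\to0$ and $\|g_n\|_{q_0}\le\eps(2^{\gamma-1}K)$.
\end{enumerate}
Then $v$ is a continuous viscosity solution of \eqref{eq:hom} in $B$.
\end{proposition}
\begin{proof}
By Remark \ref{rem:scaling} we may take $B=B_1$. Let $K'=2^{\gamma-1}K$, and let $w_n$ be the solution of $\Lc_nw_n+K'|Dw_n|^\gamma=-g_n$ given by Lemma \ref{lem:small}. By interpolation $\|g_n\|_{s_0}\to0$, so $w_n\to0$ in $W^{2,s_0}$. As $w_n$ is bounded in $W^{1,\gamma q_0}$, also $w_n\to0$ in $W^{1,p}$. Hence $z_n=u_n-w_n$ satisfies (a), with a new $\psi_n$, and (b). Since $K|Du_n|^\gamma\le K'|Dz_n|^\gamma+K'|Dw_n|^\gamma$, we also have
\begin{equation}\label{eq:zn}
\Lc_nz_n+K'|Dz_n|^\gamma\ge0 .
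\end{equation}
Along a subsequence, $z_n\to v$ a.e.

\emph{Case $\gamma\le2$.} We have $z_n+L\ge-\psi_n-(v+L)^-$, and the right-hand side is small in $W^{1,p}$ when $L$ and $n$ are large. By Lemma \ref{lem:lower}, $v$ is locally bounded from below. Since $\Lc_0v\le0$, $v$ is also locally bounded from above, and then $v\in W^{1,2}_\loc$ by Caccioppoli's inequality. Thus $v$ is a bounded weak solution of an equation with at most quadratic growth, and it is classical by \cite[Ch.~4]{LU}.

\emph{Case $\gamma>2$.} By \eqref{eq:test}, $v$ is continuous. It is a viscosity subsolution, being a locally uniform limit of its mollifications. To prove that it is a supersolution, we first observe that
\begin{equation}\label{eq:liminf}
\liminf_n\ \min_{\mathcal K}\,(z_n-v)\ge0\qquad\text{for every compact }\mathcal K\subset B .
\end{equation}
Indeed, given $\eta>0$, cover $\mathcal K$ by finitely many balls $B'$ such that the oscillation of $v$ on the double ball $2B'\subset B$ is at most $\eta$. Lemma \ref{lem:lower}, applied to $z_n-\inf_{2B'}v\ge-\psi_n$, gives $z_n\ge v-2\eta$ in $B'$ for large $n$.

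We conclude as in Bony's maximum principle \cite{Bo}. Suppose that $\phi\in C^2$, that $v-\phi$ has a strict local minimum at $x_0$, and that $\Lc_0\phi+h_0|D\phi|^\gamma<0$ at $x_0$. Take $r,\tau>0$ such that the minimum is strict in $B_{2r}(x_0)\Subset B$ and
\[
\Lc_0\phi+h_0(|D\phi|+\tau)^\gamma\le-2\tau\qquad\text{in }B_{2r}(x_0).
\]
Then choose $y$ close to $x_0$ with $z_n(y)\to v(y)$, and $0<\eta<\tau r$ with $v-\phi\ge(v-\phi)(y)+2\eta$ on $\partial B_r(y)$. By \eqref{eq:zn} and \eqref{eq:liminf}, for large $n$ Lemma \ref{lem:ABP} applies to $z_n-\phi$ in $B_r(y)$, with $\beta$ independent of $n$. We get sets $\Gamma_n$ with $\inf_n|\Gamma_n|>0$, on which $D^2z_n\ge D^2\phi$ and $|Dz_n-D\phi|\le\tau$. On $\Gamma_n$,
\[
\Lc_nz_n+h_0|Dz_n|^\gamma\le-2\tau+C|A_n-A_0| .
\]
This contradicts (b), since $A_n\to A_0$ in measure.
\end{proof}

We come to the blow-up. Fix $s>\max\{1,q_1\}$, let $u\in C^\infty(\overline{B_2})$ solve \eqref{eq:main}, and write $F=|Du|^\gamma$. We treat three situations at once, by means of an auxiliary function $\Phi$:
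\begin{enumerate}
\item[(I)] $s>q_0$, and $\Phi=0$;
\item[(II)] $s<q_0$, and $\Phi=f^-$;
\item[(III)] $s<q_0$, $\|f^-\|_{q_0;B_2}<\eps_0:=\frac12\eps\big(2^{\gamma-1}(h_{\max}+1)\big)$, and $\Phi=0$.
\end{enumerate}
Situation (III) is needed only for Theorem \ref{thm:end}.

\begin{lemma}\label{lem:blow}
For every $\eps>0$ there is $R\ge N$, depending only on $\eps$, $s$ and the data, with the following property. Let $Q$ be a cube with side $r$ and center $x_0$ such that $B_{Rr}(x_0)\subset B_2$. Let $\mu\ge R$ satisfy
\begin{equation}\label{eq:mu}
\Big(\fint_BF^s\Big)^{\frac1s}+R\Big(\fint_B|f|^s\Big)^{\frac1s}+R\Big(\fint_B\Phi^{q_0}\Big)^{\frac1{q_0}}\le\mu\qquad\text{for }B=B_{tr}(x_0),\ N\le t\le R .
\end{equation}
Then $\fint_Q|F-F_Q|\le\eps\mu$. If in addition $\mu\ge Rr^{-\gamma'}$, then $F_Q\le\eps\mu$.
\end{lemma}
\begin{proof}
Assume that for each $R=n$ there is a counterexample $u_n,f_n,x_n,r_n,\mu_n$. The coefficients may depend on $n$, but the data do not. Note that $r_n\to0$ and $\mu_n\to\infty$. Define
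\[
v_n(y)=\frac{u_n(x_n+r_ny)-c_n}{r_n\mu_n^{1/\gamma}},\qquad\kappa_n=r_n\mu_n^{1/\gamma'},
\]
where $c_n$ is chosen so that $v_n$ has zero mean in $B_1$. It suffices to prove that, along a subsequence, $|Dv_n|^\gamma$ converges in $L^1_\loc(\R^N)$ to a constant, and that this constant is zero if $\kappa_n\to\infty$.

Let $A_n,h_n$ be the coefficients in the variable $y$. By the VMO assumption, along a subsequence they converge to constants $A_0,h_0$ in $L^t_\loc$ for all finite $t$. In $B_n$ we have
\begin{equation}\label{eq:vn}
\kappa_n^{-1}\Lc_nv_n+h_n|Dv_n|^\gamma=\mu_n^{-1}f_n(x_n+r_ny)+e_n,\qquad|e_n|\le o(1)\left(1+|Dv_n|^\gamma\right),
\end{equation}
where $e_n$ comes from $H_0$. By \eqref{eq:mu}, $\fint_{B_t}|Dv_n|^{\gamma s}\le1$ for $N\le t\le n$, and the right-hand side of \eqref{eq:vn} tends to zero in $L^s_\loc$. Then \eqref{eq:CZloc} gives
\begin{equation}\label{eq:hess}
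\|D^2v_n\|_{s;B_t}\le C_t(1+\kappa_n)\qquad\text{for every $t$ and large $n$.}
\end{equation}
We may assume that $\kappa_n\to\kappa\in[0,\infty]$.

If $\kappa=\infty$, we test \eqref{eq:vn} with $0\le\phi\in C_c^\infty$. By \eqref{eq:hess} and H\"older's inequality,
\[
\kappa_n^{-1}\int\phi\,\Lc_nv_n=\kappa_n^{-1}\int A_0Dv_n\cdot D\phi+\kappa_n^{-1}\int\phi\tr\left((A_0-A_n)D^2v_n\right)\to0 .
\]
Hence $|Dv_n|^\gamma\to0$ in $L^1_\loc$, as required.

If $\kappa<\infty$, a subsequence converges to some $v$ weakly in $W^{2,s}_\loc(\R^N)$, and thus strongly in $W^{1,p}_\loc$ for every $p<\gamma s$. The limit solves $\Lc_0v+\kappa h_0|Dv|^\gamma=0$, and it remains to show that $Dv$ is constant. If $\kappa=0$, then $Dv$ is $\Lc_0$-harmonic with bounded averages on large balls, so it is constant.

Let $0<\kappa<\infty$. Then $\kappa^\theta v$ solves \eqref{eq:hom}. By Lemma \ref{lem:liou}, we only need to check that it is a continuous viscosity solution. In situation (I) it is $C^2$ by Remark \ref{rem:boot}. Otherwise fix $p$ with $\gamma\max\{1,q_1\}<p<\gamma s$. We apply Proposition \ref{prop:stab}, on any unit ball, to $\tilde u_n=\kappa_n^\theta v_n$. These functions solve
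\begin{equation}\label{eq:tilde}
\Lc_n\tilde u_n+h_n|D\tilde u_n|^\gamma=\tilde f_n+\kappa_n^{\gamma'}e_n,\qquad\tilde f_n=r_n^{\gamma'}f_n(x_n+r_n\,\cdot)\to0\quad\text{in }L^s_\loc .
\end{equation}
Conditions (a) and (b) follow. Condition (c) holds with $K=h_{\max}+1$ and $g_n=\tilde f_n^-+o(1)$. Indeed, in situation (II) we have $\tilde f_n^-\to0$ in $L^{q_0}_\loc$ by \eqref{eq:mu}, and in situation (III) we have $\|\tilde f_n^-\|_{q_0}<\eps_0$ by scaling.
\end{proof}

\begin{proposition}\label{prop:X}
Let $q>s$, and let $\|\cdot\|_D$ denote either $\|\cdot\|_{q;D}$ or $\|\cdot\|_{q,\infty;D}$. In each of the situations (I)--(III),
\[
\|D^2u\|_{B_1}+\|F\|_{B_1}\le C\left(\|f\|_{B_2}+\|M_{q_0}\Phi\|_{B_2}+1\right).
\]
\end{proposition}
\begin{proof}
Let $\eps>0$, let $R$ be given by Lemma \ref{lem:blow}, and put $d(x)=2-|x|$. Consider the maximal dyadic cubes $Q_j$ whose side $r_j$ and center $x_j$ satisfy $2Rr_j\le d_j:=d(x_j)$. They partition $B_2$. Moreover $d_j\le5Rr_j$, and $d_j/2\le d\le2d_j$ in $B_{Rr_j}(x_j)$. On $Q_j$ define
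\[
G=d_j^{\gamma'}M_{Q_j}F,\qquad T=d_j^{\gamma'}\big(F^\#_{Q_j}+F_{Q_j}\big).
\]
For $x\in Q_j$, the number
\[
\mu=(2/d_j)^{\gamma'}\Big(M_s(d^{\gamma'}F)+RM_sf+RM_{q_0}\Phi\Big)(x)+Rr_j^{-\gamma'}
\]
satisfies \eqref{eq:mu} for every dyadic cube $Q$ with $x\in Q\subset Q_j$. Indeed, the balls in \eqref{eq:mu} contain $x$ and lie in $B_{Rr_j}(x_j)$. We apply the first conclusion of Lemma \ref{lem:blow} to all these cubes, and the second one to $Q_j$. This gives
\begin{equation}\label{eq:point}
T\le2^{\gamma'+1}\eps\,M_s(d^{\gamma'}F)+C_\eps\left(M_sf+M_{q_0}\Phi+1\right)\qquad\text{in }B_2 .
\end{equation}

On the other hand, for all $t>0$ and $0<\eta<1$,
\[
|\{G>2t\}|\le2^N\eta\,|\{G>t\}|+|\{T>\eta t\}| .
\]
This can be checked in each $Q_j$. If $t\ge d_j^{\gamma'}F_{Q_j}$ it follows from Lemma \ref{lem:FS}, and otherwise $T>\eta t$ in the whole of $Q_j$. Since $G$ is bounded, choosing $\eta$ small we get
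\[
\|d^{\gamma'}F\|_{B_2}\le C\|G\|_{B_2}\le C\|T\|_{B_2},
\]
with $C$ independent of $\eps$. As $q>s$, the operator $M_s$ is bounded on $L^q$ and on weak $L^q$. Hence, for small $\eps$, the first term on the right of \eqref{eq:point} can be absorbed. This bounds $F$ in $B_{3/2}$. The bound on $D^2u$ follows from \eqref{eq:CZloc}, because $|\Lc u|+|Du|\le|f|+C(F+1)$.
\end{proof}

\begin{proof}[End of the proof of Thm.~\ref{thm:main}]
By Remark \ref{rem:scaling} we may take $r=1$. We may also assume that $u$ is smooth. Indeed, let $u_n\in C^\infty(\overline{B_2})$ converge to $u$ in $W^{2,\bar q}(B_2)$. Since $\bar q\ge q_0$, we have $Du_n\to Du$ in $L^{\gamma\bar q}$, and so $\Lc u_n+H(x,Du_n)\to f$ in $L^{\bar q}$.

If $q>q_0$, choose $\max\{1,q_0\}<s<q$ and apply Proposition \ref{prop:X} in situation (I). If $q\le q_0$, choose $\max\{1,q_1\}<s<q$ and apply it in situation (II). In the latter case we use that
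\[
\|M_{q_0}f^-\|_{q;B_2}\le C\|f^-\|_{\bar q;B_2}.
\]
For $\bar q>q_0$ this follows from the boundedness of $M_{q_0}$ on $L^{\bar q}$. For $\bar q=q_0>q$ it follows from the weak type bound for $M_{q_0}$ on $L^{q_0}$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:holder}]
Let $B_{2r}\Subset\Omega$, $r\le1$. We use Sobolev's embedding, the inequality $r^{-1}|Du|\le|Du|^\gamma+r^{-\gamma'}$, and \eqref{eq:est} with $\bar q=q$. They give
\[
[u]_{C^{0,\alpha}(B_r)}\le C\left(\|D^2u\|_{q;B_r}+r^{-1}\|Du\|_{q;B_r}\right)\le C\left(\|f\|_{q;\Omega}+r^{\alpha_0-\alpha}\right).
\]
This settles the pairs $x,\bar x$ for which $|x-\bar x|$ is small compared with the distance from $\partial\Omega$. It also shows that $[u]_{C^{0,\alpha_0}(B_r)}\le C(1+\|f\|_{q;\Omega})$ on all such balls. Since $\Omega$ is Lipschitz and $\alpha_0>0$, the last bound extends to $\Omega$ by a chain of balls \cite{GM}. This settles the remaining pairs.
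\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

Both counterexamples are periodic arrays of singular radial solutions. They differ in the way the singularities are removed.

Let $k\in\{N-1,N\}$ satisfy $k>\gamma'$, and let $\ell>0$ be small. Take $P=P_b$ as in \eqref{eq:P} with $b=\ell^{-k(\gamma-1)}$, and set
\[
m=\max\{k,\beta\},\qquad\chi(r)=1-(r/\ell)^m,\qquad y(r)=-\int_r^\ell\chi P\quad(r\le\ell),\qquad y(r)=0\quad(r\ge\ell).
\]
As a radial function, $y$ is locally $C^{1,1}$ in $\R^k\setminus\{0\}$. For $r<\ell$,
\[
-\Delta y+|Dy|^\gamma=-\chi'P-(\chi-\chi^\gamma)P^\gamma .
\]
From $P\le\ell^kr^{1-k}$ we get $-\chi'P\le m$. From $\chi-\chi^\gamma\le(\gamma-1)(1-\chi)$ and $P^{\gamma-1}\le(k-\gamma')/r$ we get $(\chi-\chi^\gamma)P^\gamma\le-\chi'P$. Therefore, with $C$ independent of $\ell$,
\begin{equation}\label{eq:y}
0\le-\Delta y+|Dy|^\gamma\le m,\qquad0\le y'\le Cr^{-\theta},\qquad|y''|\le Cr^{-\gamma'},\qquad y=o(r^{-\theta})\ \text{ as }r\to0 .
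\end{equation}
Let $a=\ell^{k/(k-\gamma')}$, which is much smaller than $\ell$. For $r\le a$ we have $br^\beta\le r$, and so $y'\ge cr^{-\theta}$.

Let $x'$ denote the first $k$ coordinates of $x\in\R^N$. We shall modify $y(|x'|)$ inside $\{|x'|<a/2\}$, and repeat the result $2\ell\mathbb Z^k$-periodically in $x'$. Any function $u$ obtained in this way satisfies
\begin{equation}\label{eq:big}
\int_{B_1}|Du|^{\gamma q}\ge c\,\ell^{-k}a^{k-q\gamma'}=c\,a^{-(q-1)\gamma'}\to\infty\qquad\text{as }\ell\to0 .
\end{equation}
In what follows $f=-\Delta u+|Du|^\gamma$.

\begin{proof}[The cases $\bar q<q_0$ and $q=\bar q=q_0$]
Here $q_0>1$, and we take $k=N$. For small $w$, replace $y'(r)$ by $y'(w)r/w$ when $r\le w$. Then $|f|\le Cw^{-\gamma'}$ for $r\le w$, so that
\[
\int_{B_2}|f|^{\bar q}\le C+C\ell^{-N}w^{N-\bar q\gamma'} .
\]
If $\bar q<q_0$, this is bounded when $w$ is small enough in terms of $\ell$, and we conclude by \eqref{eq:big}. If $q=\bar q=q_0$, fix $\ell$ and let $w\to0$. Then $f$ is bounded in $L^{q_0}$, while $\int_{B_1}|Du|^{\gamma q_0}\ge c\log(a/w)$.
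\end{proof}

\begin{proof}[The case $q\le q_1$]
Take $k=N-1$, so that $k\ge q\gamma\gamma'>\gamma'$. Write $x=(x',t)$ with $|t|\le2$, and $r=|x'|$. We replace the singular line by a thin, deep channel. Its floor descends so fast in $t$ that $f$ stays nonnegative.

\emph{Construction.} Let $\kappa=\frac1{2(\theta+2k)}$ and $L=\ell^{-k}$. Let $\Theta$ be a large constant, depending only on $N$ and $\gamma$, to be fixed below. For small $\eps$ put
\[
w(t)=\eps e^{-Lt},\qquad\rho=\frac r{w(t)},\qquad\mu(t)=\frac\Theta{Lw(t)} .
\]
All the symbols $o(\cdot)$ refer to $\eps\to0$ with $\ell$ fixed. In this limit $\mu\to\infty$ uniformly.

Let $\zeta$ be the continuous piecewise affine function equal to $0$ on $[0,\frac12]$ and on $[4,\infty)$, equal to $1$ on $[1,3]$, and affine on the two remaining intervals. Let $\eta$ be smooth, with $\eta=0$ on $[0,2]$ and $\eta=1$ on $[3,\infty)$. Define
\[
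g_0(\rho,\mu)=\big(\mu^{1-\gamma}+\kappa(2-\rho)^+\big)^{-\theta},\qquad g=\zeta g_0,\qquad G(\rho,\mu)=\int_\rho^\infty g(\sigma,\mu)\,d\sigma,
\]
\[
V=-w^{1-\theta}G(\rho,\mu),\qquad u=V+\eta(\rho)y(r).
\]
Then $u\in W^{2,\infty}$, and $u=y$ for $\rho\ge4$.

\emph{Derivatives of $V$.} We have $g_0\le\mu$, with equality for $\rho\ge2$. Moreover $\partial_\rho g_0=\theta\kappa g_0^\gamma$ for $\rho<2$, $\partial_\mu g_0=(g_0/\mu)^\gamma$, and $|\partial_\mu^2g_0|\le C/\mu$. Each derivative in $t$ acts on $w^{1-\theta}G$ by applying $L(\theta-1+\rho\partial_\rho+\mu\partial_\mu)$ to $G$. Since $Lw=\Theta/\mu$, we obtain
\begin{equation}\label{eq:V}
\begin{gathered}
w^\theta V_r=g,\qquad w^\theta V_t=-\frac\Theta\mu\big((\theta-1)G-\rho g+\mu G_\mu\big),\\
w^{\gamma'}\Delta V=g_\rho+\frac{k-1}\rho g+o(1)\left(1+|g_\rho|\right).
\end{gathered}
\end{equation}
The error term is $w^{\gamma'}V_{tt}$, which is bounded by $C\Theta^2\mu^{-2}(\mu+|g_\rho|)$.

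\emph{The sign of $f$.} We check that $f\ge0$ for small $\eps$, in four regions.
\begin{itemize}
\item $\rho\le1$. Here $u=V$. The functions $g/\rho$ and $g_\rho$ are bounded independently of $\mu$, so $w^{\gamma'}|\Delta u|\le C(N,\gamma)$. By dominated convergence, $G/\mu$ and $G_\mu$ tend to $\int_2^4\zeta=\frac32$. Hence $w^\theta V_t=-\frac32\theta\Theta+o(1)$. We fix $\Theta$ so large that $|V_t|^\gamma\ge|\Delta u|$.
\item $1\le\rho\le2$. Here $u=V$ and $g=g_0\ge(2\kappa)^{-\theta}\ge1$, so that $g\le2\kappa g^\gamma$. Thus
\[
w^{\gamma'}\Delta u\le\big((\theta+2k)\kappa+o(1)\big)g^\gamma\le g^\gamma\le w^{\gamma'}|Du|^\gamma .
\]
\item $2\le\rho\le4-\frac1k$. Here $\mu/k\le g\le\mu$ and $|g_\rho|\le\mu$. By \eqref{eq:y}, the gradient of $\eta y$ is $o(\mu)w^{-\theta}$ and its Hessian is $o(\mu)w^{-\gamma'}$. Hence $w^{\gamma'}|\Delta u|\le C\mu$, whereas $w^{\gamma'}|Du|^\gamma\ge c\mu^\gamma$.
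\item $4-\frac1k\le\rho\le4$. Here $u=V+y$ and $g=\mu(4-\rho)$, so $\Delta V\le0$ by \eqref{eq:V}. Also $|Du|\ge V_r+y'\ge y'$. Hence $f\ge-\Delta y+|Dy|^\gamma\ge0$.
\end{itemize}

\emph{The size of $f$.} The same formulas give $f\le Cw^{-\gamma'}\mu^\gamma$ for $\rho\le4$ and small $\eps$, with $C$ independent of $\ell$. Outside the channels $0\le f\le m$. At most $C\ell^{-k}$ channels meet $B_2$. Since $\gamma+\gamma'=\gamma\gamma'$ and $k\ge q\gamma\gamma'$,
\[
\int_{B_2}f^q\le C+C\ell^{-k}\sup_{|t|\le2}w^{k-q\gamma'}\mu^{q\gamma}\le C+C\ell^{-k}L^{-q\gamma}\sup_{|t|\le2}w^{k-q\gamma\gamma'}\le C .
\]
Letting $\ell\to0$, with $\eps=\eps(\ell)$ small enough, we conclude by \eqref{eq:big}.
\end{proof}

\begin{remark}
The VMO modulus of $h$ cannot be removed from the data, at least for large $\gamma$. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $U=\langle x\rangle^{\alpha_0}+2x_1\langle x\rangle^{\alpha_0-1}$. Then $\partial_1U\ge\alpha_0\langle x\rangle^{\alpha_0-1}$, and $\Delta U$ is comparable to $\langle x\rangle^{\alpha_0-2}$ when $\alpha_0$ is close to $1$. So $h=\Delta U/|DU|^\gamma$ lies between two positive constants. The functions $u_\eps=\eps^{\alpha_0}U(\cdot/\eps)$ solve $-\Delta u_\eps+h(x/\eps)|Du_\eps|^\gamma=0$, but $|Du_\eps|^\gamma$ is unbounded in $L^{q_0}(B_1)$.
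\end{remark}

\section{Proof of Theorem \ref{thm:end}}

As before, we may assume that $r=1$ and $u$ is smooth. Fix $\max\{1,q_1\}<s<q_0$. Statement (i) is Proposition \ref{prop:X} in situation (II) for the weak $L^{q_0}$ norm, because $\|M_{q_0}f^-\|_{q_0,\infty}\le C\|f^-\|_{q_0}$. Statement (ii) is Proposition \ref{prop:X} in situation (III) for the $L^{q_0}$ norm.

It remains to prove (iii). From now on $\gamma>2$ and the equation is \eqref{eq:model}. Let $Y_b(x)=\int_0^{|x|}P_b$, with $k=N$ in \eqref{eq:P}. In particular $Y_0=c|x|^{\alpha_0}$. We need the sharp form, for entire subsolutions, of the H\"older bound in \cite{CLP}.

\begin{lemma}\label{lem:Y}
If $W$ solves \eqref{eq:sub} with $g\ge0$, then $|W(x)-W(\bar x)|\le Y_0(x-\bar x)$ for all $x,\bar x$.
\end{lemma}
\begin{proof}
By mollification and translation, we may assume that $W$ is smooth and $\bar x=0$. For $b<0$, the function $Y_b$ is continuous on a closed ball, and its radial derivative is $+\infty$ on the boundary. For $\tau>1$, $\tau Y_b$ is a strict supersolution of the homogeneous equation in the punctured open ball. Hence $W-\tau Y_b$ attains its maximum at the origin. Letting $b\uparrow0$ and $\tau\downarrow1$ we get $W(x)-W(0)\le Y_0(x)$. Now exchange the two points.
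\end{proof}

\begin{proof}[Validity of (ii) for $\eps_0<S$]
The value of $\eps_0$ in situation (III) was used only in the last step of Lemma \ref{lem:blow}. It is therefore enough to prove the following statement, cf.\ \eqref{eq:tilde}. Let $u_n$ be smooth solutions of \eqref{eq:model} on balls invading $\R^N$, with right-hand sides $f_n$. Assume that
\[
u_n\to v\ \text{ in }W^{1,p}_\loc,\qquad f_n\to0\ \text{ in }L^1_\loc,\qquad\|f_n^-\|_{q_0}\le\eps_0,
\]
with $p$ as in Proposition \ref{prop:stab}. Then $v$ is a viscosity solution of the homogeneous equation near each point, say near the origin.

Fix $t\in(0,1)$ with $\eps_0<t^2S$. Let $K=(1-t)^{1-\gamma}$ and $\eps_1=\frac12\eps(2^{\gamma-1}K)$. Along a subsequence, $(f_n^-)^{q_0}$ converges weakly to a finite measure $\nu$. Take $\rho\le1$ with $\nu(\overline{B_\rho}\setminus\{0\})<\eps_1^{q_0}$. Then there are $\rho_n\to0$ and cut-off functions $\chi_n\in C_c(B_{\rho_n})$, $0\le\chi_n\le1$, such that
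\[
\|(1-\chi_n)f_n^-\|_{q_0;B_\rho}\le\eps_1\qquad\text{for large }n .
\]
We remove the concentrating part $\chi_nf_n^-$ by subtracting a small subsolution.

By the definition of $S$, there is a solution $W_n$ of \eqref{eq:sub} with $g=\chi_nf_n^-/t^2$ and $W_n(0)=0$. By Lemma \ref{lem:Y}, $|W_n|\le Y_0$. Fix $L$ with $(1-t)L^{\alpha_0}>2$, and set
\[
b_n=\rho_n^{(1-\beta)/2},\qquad\hat Y_n=Y_{b_n}-2Y_0(\rho_n).
\]
In $\overline{B_{\rho_n}}$ we have $\hat Y_n\le-Y_0(\rho_n)<tW_n$. Since $b_n\rho_n^{\beta-1}\to0$, we have $Y_{b_n}(L\rho_n)=(1+o(1))L^{\alpha_0}Y_0(\rho_n)$. Hence $\hat Y_n>tW_n$ on $\partial B_{L\rho_n}$ for large $n$. Define
\[
Z_n=\max\{tW_n,\hat Y_n\}\ \text{ in }B_{L\rho_n},\qquad Z_n=\hat Y_n\ \text{ outside }B_{L\rho_n}.
\]
Near $\overline{B_{\rho_n}}$ this function equals $tW_n$. Elsewhere it is locally a maximum of subsolutions of the homogeneous equation. Therefore $-\Delta Z_n+|DZ_n|^\gamma\le-\chi_nf_n^-/t$.

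Since $b_n\to\infty$, we have $Z_n\to0$ locally uniformly. Testing $\Delta Z_n\ge|DZ_n|^\gamma$ with a fixed cut-off function, we see that the local masses of $\Delta Z_n$ and $|DZ_n|^\gamma$ tend to zero. These properties survive mollification. So we may assume that $Z_n$ is smooth and
\[
t\left(-\Delta Z_n+|DZ_n|^\gamma\right)\le-\chi_nf_n^-+1/n .
\]
The functions $\hat u_n=u_n-tZ_n$ satisfy conditions (a) and (b) of Proposition \ref{prop:stab} in $B_\rho$, with $\psi_n=|u_n-v|+\sup_{B_\rho}|Z_n|$. By convexity $|Du_n|^\gamma\le t|DZ_n|^\gamma+K|D\hat u_n|^\gamma$, whence
\[
-\Delta\hat u_n+K|D\hat u_n|^\gamma\ge f_n-t\left(-\Delta Z_n+|DZ_n|^\gamma\right)\ge-(1-\chi_n)f_n^--1/n .
\]
This is condition (c), and the proposition gives the conclusion.
\end{proof}

\begin{proof}[Failure of (ii) for $\eps_0>S$]
There is $0\le g\in C_c(\R^N)$ with $\|g\|_{q_0}<\eps_0$ for which \eqref{eq:sub} has no solution. Enlarging $g$ slightly, we may take it smooth. For small $\delta$, let $g_\delta$ be the $\mathbb Z^N$-periodic extension of $\delta^{-\gamma'}g(\cdot/\delta)$.

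For every smooth function $V$ on $\T^N$ there is a unique constant $c(V)$ such that
\[
-\Delta u+|Du|^\gamma=c(V)-V
\]
has a classical solution on $\T^N$; see e.g.\ \cite{BS}. By the maximum principle, $c(0)=0$ and $|c(V)-c(\tilde V)|\le\|V-\tilde V\|_\infty$.

We claim that $c(g_\delta)>1$ for small $\delta$. Otherwise, along a sequence $\delta\to0$, the rescaled solutions $W_\delta=\delta^{-\alpha_0}u(\delta\,\cdot)$ satisfy $-\Delta W_\delta+|DW_\delta|^\gamma\le\delta^{\gamma'}-g$. By \eqref{eq:test} they are bounded in $W^{1,\gamma}_\loc$, up to additive constants. By convexity, a weak limit solves \eqref{eq:sub}, which is impossible.

By continuity, there are $\tau_\delta\in(0,1)$ and periodic functions $u_\delta$ with zero mean such that
\[
-\Delta u_\delta+|Du_\delta|^\gamma=f_\delta:=1-\tau_\delta g_\delta .
\]
We have $f_\delta^+\le1$, and $\|f_\delta^-\|_{q_0}<\eps_0$ on each ball of radius $\frac14$. If (ii) were true, $u_\delta$ would be bounded in $W^{2,q_0}(\T^N)$. Since $g_\delta\to0$ in $L^1(\T^N)$, a subsequence would converge to some $u\in W^{2,q_0}(\T^N)$ with $-\Delta u+|Du|^\gamma=1$.

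Such a function is $C^2$. To see this, fix $q_0<\sigma<N$ and split $|Du|^{\gamma-2}Du\in L^N$ as $b_1+b_2$, with $b_2$ bounded and $b_1$ small in $L^N$. Then $1-\Delta+b_1\cdot D$ is an isomorphism from $W^{2,q_0}$ to $L^{q_0}$ and from $W^{2,\sigma}$ to $L^\sigma$. It maps $u$ to $1+u-b_2\cdot Du\in L^\sigma$. So $u\in W^{2,\sigma}$, and Remark \ref{rem:boot} applies. At a minimum point of $u$ the equation now gives $1\le0$, a contradiction.
\end{proof}

Finally, $S>0$ because (ii) holds for some $\eps_0>0$, and $S<\infty$ by \eqref{eq:test}. This completes the proof of Theorem \ref{thm:end}.

\end{document}
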